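# Pro-ℓ birational anabelian geometry via unramified characters

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a prime number $\ell$. Throughout, $k$ is an algebraic closure of a finite field of characteristic $p\neq\ell$. For a field $F\supset k$ we write $F^\ell$ for its maximal pro-$\ell$ Galois extension, $G_F^\ell=\mathrm{Gal}(F^\ell|F)$, and $F^{\rm i}$ for its perfect closure. Replacing $F$ by $F^{\rm i}$ does not change the group.

We give a short proof of the following result, the main theorem of Pop [P1].

**Theorem.** *Let $K|k$ be a function field with $\mathrm{td}(K|k)>1$. There is a group theoretic recipe, invariant under isomorphisms of profinite groups, which produces from $G_K^\ell$ the field $(K^{\rm i})^\ell$ with its Galois action, and hence $K^{\rm i}|k$.*

*Let $L|l$ be a second such function field, of any positive characteristic $\ne\ell$. For every isomorphism $\Phi:G_K^\ell\to G_L^\ell$ there is a field isomorphism $\phi:(L^{\rm i})^\ell\to(K^{\rm i})^\ell$, unique up to powers of Frobenius, with $\Phi(g)=\phi^{-1}g\,\phi$ for all $g$. It maps $L^{\rm i}$ onto $K^{\rm i}$. Consequently the canonical map to the set of outer isomorphisms*
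$$\mathrm{Isom}(L^{\rm i},K^{\rm i})/\mathrm{Frob}^{\mathbb Z}\longrightarrow \mathrm{Out}(G_K^\ell,G_L^\ell)$$
*is bijective.*

**Remarks.**

1) The Theorem belongs to the program of Bogomolov [Bo]. The proof in [P1] recovers prime divisors, inertia on residual curves, the sets of divisors coming from models, and a lattice in the $\ell$-adic completion of $K^\times$. It ends with the fundamental theorem of projective geometry. Versions using only the abelian-by-central quotient of $G_K^\ell$ are due to Bogomolov–Tschinkel [B–T2], [B–T3] and Pop [P2].

The recent preprints [O1], [O2] allow any algebraically closed base field, and [O2] works modulo $\ell$. Both use the valuation theory of alternating pairs and Pop's results on residual inertia. They then find one-variable subfields through a uniform bound on divisor supports and an incidence argument. In addition, [O1] invokes the reconstruction theorem of [P3].

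2) Those later results are stronger than the Theorem, and we do not reprove them. Our point is that, once open subgroups are used, the Theorem needs none of this machinery. We never characterize divisorial valuations. We use no density theorem for inertia, alterations, support bounds, lattices or projective geometry. No anabelian or valuation-detection theorem is quoted. The inputs are classical, the deepest being the duality of the Picard and Albanese varieties and the Néron–Severi theorem.

3) Several ideas come from earlier work.

- Proposition 1.5 (2) is a special case of results of Engler–Nogueira [E–N] and Engler–Koenigsmann [E–K]. Our direct proof uses the rigid element method of [W], [A–E–J], and the collinearity observation of [B–T1].
- Unramified quotients, one-dimensional projections, and the passage to finite covers to create genus all occur in [P1].
- Proposition 2.3 is an analogue of the theorems of Castelnuovo–de Franchis and Siu–Beauville, see [C]. One-variable subfields are obtained from infinitely many divisors in [O1], [O2] as well, by a different method.
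- Recovering addition from values of functions goes back to Uchida [U]. Quotients of local parameters, and blow-ups which read off simultaneous values, are also used in [O2].

The simplification comes from Proposition 2.3 and Lemma 3.4.

*Rough idea of proof*

The centre of a subgroup $\mathbb Z_\ell\times(\text{free of rank two})$ consists of inertia elements, and all divisorial inertia arises in this way. This lets us recognize unramified characters of open subgroups. Such a character is a linear form on the Tate module of an Albanese variety. If it dies on infinitely many divisors of a model, then a quotient of the Albanese map contracts all of them, so its image is a curve. Every curve acquires unramified characters in a finite cover, so we find all one-dimensional projections.

An inertia element marks a point on each curve in whose Galois group it survives. The resulting relations between triples of curves contain the graph $x=t$ of a function $x$, as the level set $x/t=1$. We obtain the field as a field of functions on the set of inertia elements.

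*Organization of the paper*

Section 1 treats inertia, Section 2 recovers the curves, and Section 3 recovers the field. We put
$$\Omega=K^\ell,\qquad G=G_K^\ell,$$
and write $K_H$ for the fixed field of an open subgroup $H\subset G$. Subgroups of profinite groups are closed, and generation is meant topologically. A *character* is a continuous homomorphism to $\mathbb Z_\ell$. An object is *encoded in $G$* if we have described it in terms of the profinite group $G$ alone.

## 1. Local theory and central elements

### A) *Classical facts*

Fix an identification $\mathbb Z_\ell(1)=\mathbb Z_\ell$. It enters the proofs but not the recipe. Let $F\supset k$ be a field. Since $k^\times$ is torsion, every valuation of $F$ is trivial on $k$, and has residue characteristic $p$.

**Fact 1.1** (Kummer theory). The action of $G_F^\ell$ on the $\ell$-power roots of $x\in F^\times$ defines a character $[x]$. The map $x\mapsto[x]$ is a homomorphism, kills $k^\times$, and induces isomorphisms $F^\times/\ell^n\cong\mathrm{Hom}(G_F^\ell,\mathbb Z/\ell^n)$.

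**Fact 1.2** (Ramification theory, [E–P], Ch. 5). Let $v$ be a valuation of $F^\ell$, with inertia and decomposition groups $T_v\subset Z_v\subset G_F^\ell$.

a) The fixed field of $Z_v$ has the same value group and residue field as $F$. The fixed field of $T_v$ has the same value group as $F$.

b) $Z_v/T_v=G^\ell_{Fv}$, where $Fv$ is the residue field. The group $T_v$ is central in $Z_v$, since the ramification is tame and $F$ contains the roots of unity.

c) If $v$ prolongs a discrete valuation $\mathrm{ord}:F^\times\twoheadrightarrow\mathbb Z$, then $T_v\cong\mathbb Z_\ell$ has a generator $\tau$ with $[x](\tau)=\mathrm{ord}(x)$ for all $x\in F^\times$.

**Fact 1.3.** Let $E|k$ be a function field in one variable.

a) $G_E^\ell$ is a free pro-$\ell$ group of infinite rank. In particular, its abelian subgroups are procyclic.

b) If $w$ is a non-trivial valuation of $E^\ell$, then $Z_w=T_w\cong\mathbb Z_\ell$. An element $1\ne\sigma\in T_w$ lies in no other inertia group, and its centralizer is $T_w$.

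Part a) is a standard consequence of Tsen's theorem, see [S1], Ch. I, §4 and Ch. II, §§2–3. We recall the argument for b). The residue field is $k$, so $Z_w=T_w$. For $w'\neq w$, let $F$ be the fixed field of $T_w\cap T_{w'}$. Then $w,w'$ restrict to distinct rank one valuations of $F$, and the principal units of each are $\ell$-th powers in $F$. By approximation, these principal units generate $F^\times$. Hence $F=E^\ell$. Finally, an element commuting with $\sigma$ must fix the unique $w$ with $\sigma\in T_w$.

### B) *A set of inertia elements*

Let $\Gamma$ be the free pro-$\ell$ group of rank two. Its centre is trivial.

**Definition 1.4.** Let $I\subset G$ be the set of elements $\sigma\ne1$ which lie in the centre of some subgroup isomorphic to $\mathbb Z_\ell\times\Gamma$.

**Proposition 1.5.**

(1) *Let $H\subset G$ be open, $D$ a prime divisor on a normal model of $K_H|k$, and $v$ a prolongation of $\mathrm{ord}_D$ to $\Omega$. Then every non-trivial element of $T_v\cap H$ belongs to $I$.*

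(2) *Every element of $I$ belongs to $T_v$ for some valuation $v$ of $\Omega$.*

*Proof.* To (1): Since $\mathrm{td}(K|k)>1$, the field $k(D)$ has a relatively algebraically closed subfield $E$ of transcendence degree one. We get surjections
$$Z_v\cap H\to G^\ell_{k(D)}\to G_E^\ell\to\Gamma .$$
The composite splits because $\Gamma$ is free. Its kernel contains the central subgroup $T_v\cap H\cong\mathbb Z_\ell$. So $G$ contains $(T_v\cap H)\times\Gamma$.

To (2): Let $Z=\langle\tau\rangle\times\Gamma\subset G$ with $\langle\tau\rangle\cong\mathbb Z_\ell$, and let $F$ be its fixed field. Then $Z=G_F^\ell$. For $x\in F^\times$ we have $[x]\in V:=\mathrm{Hom}(Z,\mathbb Z_\ell)\cong\mathbb Z_\ell^3$. Put $s(x)=[x](\tau)$.

*Step 1. If $s(x)\neq s(y)$, then $[x\pm y]\in\{[x],[y]\}$.*

First, for all $x\neq0,1$ one has
$$s(x)\,[1-x]=s(1-x)\,[x].\tag{$*$}$$
This is clear for $x\in k$. Otherwise, for each $z\in Z$ the image of $\langle\tau,z\rangle$ in $G^\ell_{k(x)}$ is abelian, hence procyclic. So both sides take the same value at $z$. Applying $(*)$ to $y/x$ gives:

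$(**)$ If $s(x)\ne s(y)$, then $[x-y]$ lies on the affine line through $[x]$ and $[y]$ in $V\otimes\mathbb Q_\ell$.

Next, there is $u$ with $[u]$ and $[1-u]$ linearly independent. Otherwise $\{x,y\}\mapsto[x]\wedge[y]$ would define a homomorphism $K_2(F)\to\bigwedge^2V$. Choose $a,b\in F^\times$ whose classes modulo $\ell$ come from a basis of $H^1(\Gamma,\mathbb Z/\ell)$. Their cup product vanishes, as $\Gamma$ is free. Hence $b=N(c)$ is a norm from $F(a^{1/\ell})$, see [S2], Ch. XIV, §2. The projection formula ([M], §14) gives $\{a,b\}=\ell\,N\{a^{1/\ell},c\}$. But $[a]\wedge[b]$ is not divisible by $\ell$, a contradiction.

By $(*)$ we have $s(u)=s(1-u)=0$. Now let $s(x)\ne0$, so that $[u],[1-u],[x]$ are linearly independent. Write $[1-x]=\lambda[x]$, and suppose $\lambda\neq0$. Applying $(**)$ to both sides of
$$(1-u)-x=(1-x)-u$$
gives $\mu,\nu\in\mathbb Q_\ell$ with
$$\mu[1-u]+(1-\mu)[x]=\nu[u]+(1-\nu)\lambda[x].$$
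Thus $\mu=\nu=0$ and $\lambda=1$. So $[1-x]\in\{0,[x]\}$ whenever $s(x)\neq0$. Step 1 follows by scaling, since $[-1]=0$.

*Step 2. The maximal ideal.* Put
$$S=\{x\in F^\times: s(x)\ne0,\ [1-x]=0\},\qquad P=S\cup\{ab:a,b\in S\}.$$
If $s(x)\ne0$, then $x\in S$ or $x^{-1}\in S$, because $[1-x^{-1}]=[1-x]-[x]$.

Let $a,b\in S$. Step 1, applied to
$$1-ab=(1-b)+b(1-a),$$
shows that $1-ab$ is non-zero and $[1-ab]\in\{0,[b]\}$. By symmetry, $[1-ab]\in\{0,[a]\}$. Suppose $[1-ab]\neq0$. Then $[1-ab]=[a]=[b]$, so $s(ab)\ne0$, and Step 1 gives $[1-ab]=[ab]=2[a]$. This is absurd. We conclude that
$$1\notin P,\qquad [1-z]=0\ \text{ for }z\in P,\qquad S=\{z\in P:s(z)\neq0\}.$$
Among three non-zero elements of $\mathbb Z_\ell$, some two have non-zero sum. Hence among three elements of $S$, some two have their product in $S$. It follows that $P$ is closed under multiplication.

*Step 3. The valuation ring.* Put $\mathcal O=F\setminus P^{-1}$. We claim that a non-zero $z$ lies in $\mathcal O$ if and only if $zP\subset P$.

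The condition is sufficient because $1\notin P$. Conversely, let $z\in\mathcal O$ and $a\in S$. If $s(za)\neq0$, then $za\in S$, for otherwise $z^{-1}=a\,(za)^{-1}\in P$. If $s(za)=0$, then $s(z)\ne0$, so $z\in S$ and $za\in P$. Thus $zS\subset P$, which proves the claim.

So $\mathcal O$ is closed under multiplication. As $1\notin P$, it contains $z$ or $z^{-1}$ for every $z\neq0$; in particular it contains $-1$. Its group of invertible elements is $U=F^\times\setminus(P\cup P^{-1})$, and $s(U)=0$.

We show that $1-P\subset U$. Let $a\in S$. Both $z=1-a$ and $z=(1-a)^{-1}$ satisfy $[1-z]=[a]\ne0$, so neither lies in $P$. Hence $1-a\in U$. For $a,b\in S$ write
$$1-ab=(1-b)(1-b'),\qquad b'=-b\,\frac{1-a}{1-b}.$$
Here $b'\in UP\subset P$ and $s(b')=s(b)\neq 0$. So $b'\in S$, and $1-ab\in U$.

Finally, $1-\mathcal O\subset\mathcal O$. Indeed, if $1-z\notin\mathcal O$, then $y=(1-z)^{-1}\in P$, and $z^{-1}=-y/(1-y)\in P$, so $z\notin\mathcal O$. Writing a sum as $x(1+y/x)$ with $y/x\in\mathcal O$, we see that $\mathcal O$ is closed under addition. Hence it is a valuation ring with maximal ideal $P\cup\{0\}$. By Step 2 and Fact 1.1, its principal units are $\ell$-th powers in $F$.

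*Step 4. The inertia group.* Prolong this valuation to a valuation $v$ of $\Omega$. Suppose its decomposition field over $F$ is larger than $F$. Then that field contains some $y\notin F$ with $y^\ell\in F$. By Fact 1.2 a), we can scale $y$ by an element of $F^\times$ to make it a principal unit. Then $y^\ell$ is an $\ell$-th power in $F$, so $y\in F$, a contradiction.

Thus $Z\subset Z_v$. Hence $T_v\cap Z$ is central in $Z$, and lies in $\langle\tau\rangle$. Choose $x$ with $s(x)\in\mathbb Z_\ell^\times$. As $s(U)=0$, the value $v(x)$ is not divisible by $\ell$ in $vF$. By Fact 1.2 a), $T_v\cap Z$ moves $x^{1/\ell}$, whereas $\tau^\ell$ fixes it. So $T_v\cap Z=\langle\tau\rangle$. $\square$

## 2. Detecting the one-dimensional projections

### A) *Albanese varieties*

Let $X$ be a normal projective variety over $k$, and $\mathrm{Cl}(X)$ its group of Weil divisor classes. We write $\mathbb T_\ell$ for Tate modules. A rational map $\beta$ from $X$ to an abelian variety $B$ gives a homomorphism $\beta_*:G^\ell_{k(X)}\to\mathbb T_\ell B$, by pulling back the covers $\ell^n:B\to B$.

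Let $\alpha:X\dashrightarrow A$ be the Albanese map. Up to translation, every rational map from $X$ to an abelian variety is $\alpha$ followed by a homomorphism. The map $\alpha$ is defined in codimension one, and the differences of points in its image generate $A$.

**Fact 2.1.** The map $\alpha^*:\mathrm{Pic}^0(A)\to\mathrm{Cl}(X)$ is an isomorphism onto the group of classes algebraically equivalent to zero ([L1], Ch. VI, §1). Its cokernel is finitely generated (Néron–Severi; [L2], Ch. 6, §6). Therefore:

a) $\mathrm{Cl}(X)[\ell]$ is finite.

b) The map $\lambda\mapsto\lambda\circ\alpha_*$ is a bijection from $\mathrm{Hom}(\mathbb T_\ell A,\mathbb Z_\ell)$ onto the group of characters of $G^\ell_{k(X)}$ unramified at all prime divisors of $X$.

To deduce b), note that $x\mapsto\ell^{-n}\mathrm{div}(x)$ identifies the classes in $k(X)^\times/\ell^n$ unramified at these divisors with $\mathrm{Cl}(X)[\ell^n]$. In the limit, the map in b) becomes the isomorphism $\alpha^*:\mathbb T_\ell\mathrm{Pic}^0(A)\to\mathbb T_\ell\mathrm{Cl}(X)$.

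### B) *Characters which come from curves*

**Definition/Remark 2.2.**

1) A *curve* is a pair $C=(H,E)$, where $H\subset G$ is open and $E$ is a relatively algebraically closed subfield of $K_H$ with $\mathrm{td}(E|k)=1$. We also write $C$ for the smooth projective model of $E|k$. Restriction gives a surjection $\rho_C:H\to G_E^\ell$.

2) If $\sigma\in I\cap H$, then $\rho_C(\sigma)$ is an inertia element. Indeed, $\sigma\in T_v$ for some $v$ by Proposition 1.5, and then $\rho_C(\sigma)\in T_w$ for $w=v|_{E^\ell}$.

3) Let $\Lambda(H)$ be the group of characters of $H$ which vanish on $I\cap H$. Let $\Lambda(C)$ be the group of characters $a_0\circ\rho_C$, where $a_0$ is an everywhere unramified character of $G_E^\ell$. Thus $\Lambda(C)\cong H^1(C,\mathbb Z_\ell)$, and $\Lambda(C)\subset\Lambda(H)$ by 2).

4) For a subset $W\subset\Lambda(H)$, let $R_W$ be the subgroup generated by those $\sigma\in I\cap H$ for which some element of $W$ is non-zero on the centralizer of $\sigma$ in $H$. It is normal in $H$.

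**Proposition 2.3.** *Let $W\subset\Lambda(H)$ contain a non-zero character. The following are equivalent:*

(i) *$W\subset\Lambda(C)$ for some curve $C=(H,E)$.*

(ii) *$H/R_W$ is not finitely generated.*

*Proof.* (i) ⇒ (ii): Let $\sigma\in I\cap H$ with $\rho_C(\sigma)\neq1$. By Fact 1.3 b), $\rho_C$ maps the centralizer of $\sigma$ into an inertia group. So $W$ vanishes on that centralizer. Hence $R_W\subset\ker\rho_C$, and $H/R_W$ surjects onto $G_E^\ell$, which has infinite rank.

(ii) ⇒ (i): Let $X$ be a normal projective model of $K_H$, with Albanese map $\alpha:X\dashrightarrow A$. By Proposition 1.5 (1) and Fact 2.1 b), we may view $W$ as a set of linear forms on $\mathbb T_\ell A$. Call a prime divisor of $X$ *vertical* if $W$ vanishes on its decomposition groups in $H$.

*There are infinitely many vertical divisors.* The inertia groups in $H$ of a non-vertical divisor lie in $R_W$, by Proposition 1.5 (1) and Fact 1.2 b). So a homomorphism $H/R_W\to\mathbb Z/\ell$ is given by a class in $K_H^\times/\ell$ whose divisor modulo $\ell$ has vertical support. The classes with divisor zero modulo $\ell$ form the finite group $\mathrm{Cl}(X)[\ell]$. If there were only finitely many vertical divisors, $\mathrm{Hom}(H/R_W,\mathbb Z/\ell)$ would be finite, contrary to (ii).

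Let $B\subset A$ be the sum of all abelian subvarieties on whose Tate modules $W$ vanishes. It is the sum of finitely many of them, and a surjection of abelian varieties has open image on Tate modules. So $W$ vanishes on $\mathbb T_\ell B$, and $B\neq A$. Hence the induced map
$$\beta:X\dashrightarrow A/B$$
is non-constant. The characters in $W$ factor through $\beta_*$, because $\mathbb T_\ell(A/B)=\mathbb T_\ell A/\mathbb T_\ell B$.

*The map $\beta$ contracts every vertical divisor $D$ to a point.* Up to translation, $\alpha|_D=h\circ\alpha_D$, where $\alpha_D$ is the Albanese map of the normalization of $D$, and $h:A_D\to A$ is a homomorphism. On a decomposition group of $D$, the map $\alpha_*$ factors through the quotient $G^\ell_{k(D)}$, where it equals $\mathbb T_\ell(h)\circ(\alpha_D)_*$. By the injectivity in Fact 2.1 b), $W$ vanishes on the image of $\mathbb T_\ell(h)$, hence on the Tate module of $h(A_D)$. So $h(A_D)\subset B$, as required.

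Let $Y$ be the closure of the image of $\beta$. On a dense open subset of $X$, the fibres of $\beta$ have codimension $\dim Y$. If $\dim Y\ge2$, all divisors contracted to points lie outside this subset, so they are finite in number. Therefore $\dim Y=1$.

Let $E$ be the relative algebraic closure of $k(Y)$ in $K_H$, and $C=(H,E)$. Then $\beta$ factors through a morphism $\gamma:C\to A/B$. So $\beta_*=\gamma_*\circ\rho_C$ with $\gamma_*$ everywhere unramified, and $W\subset\Lambda(C)$. $\square$

### C) *Recovering all curves*

Let $\mathcal E$ range over the relatively algebraically closed subfields of $\Omega$ of transcendence degree one. Each has open stabilizer in $G$, since it is determined by any one of its non-constant elements.

Curves correspond bijectively to pairs $(H,\mathcal E)$ with $H$ open and $\mathcal E$ stable under $H$, via
$$E=\mathcal E\cap K_H,\qquad \mathcal E=E^\ell .$$
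Indeed, an $H$-stable $\mathcal E$ is algebraic over $\mathcal E\cap K_H$, because $H$ has finite orbits. Conversely, let $(H,E)$ be a curve and let $x\in\Omega$ be algebraic over $E$. The minimal polynomial of $x$ over $K_H$ has coefficients in $E$, and has the same Galois group over both fields. So $x\in E^\ell$.

Put $\Lambda=\varinjlim_H\Lambda(H)$. The transition maps are restrictions, and they are injective because $\mathbb Z_\ell$ is torsion free. The group $G$ acts on $\Lambda$ by conjugation. Let $\Lambda_{\mathcal E}\subset\Lambda$ be the directed union of the groups $\Lambda(C)$, over the curves $C$ belonging to $\mathcal E$. Then $g\Lambda_{\mathcal E}=\Lambda_{g\mathcal E}$ for $g\in G$.

**Lemma 2.4.**

(1) *If $C=(H,E)$ belongs to $\mathcal E$, then $\ker\rho_C$ is the kernel of the action of $H$ on $\Lambda_{\mathcal E}$. In particular, $\Lambda_{\mathcal E}\ne0$.*

(2) *If $\mathcal E\neq\mathcal E'$, then $\Lambda_{\mathcal E}\cap\Lambda_{\mathcal E'}=0$.*

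*Proof.* To (1): An element acting trivially on $\mathcal E$ acts trivially on $\Lambda_{\mathcal E}$. Suppose $\rho_C(h)\ne1$. Choose a finite Galois extension $E'|E$ inside $E^\ell$ on which $h$ acts non-trivially. After composing it with a Kummer extension with many branch points, we may assume that it has genus $g'\geq2$.

Then $C'=(\rho_C^{-1}(G^\ell_{E'}),E')$ is a curve, and $h$ acts on $\Lambda(C')\cong H^1(C',\mathbb Z_\ell)$ through a non-trivial automorphism of $C'$. If this action were trivial, the Lefschetz formula would give that automorphism $2-2g'<0$ fixed points, counted with multiplicity.

To (2): Let $a$ lie in the intersection. For small enough $H$ it has the form $a_0\circ\rho_C=a_0'\circ\rho_{C'}$, with $C=(H,E)$ and $C'=(H,E')$ belonging to $\mathcal E$ and $\mathcal E'$. These two fields are algebraically independent over the algebraically closed field $k$, hence linearly disjoint. Thus
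$$\mathrm{Gal}(\mathcal E\mathcal E'|EE')=G_E^\ell\times G_{E'}^\ell .$$
The image of $H$ in this product is open, as $K_H\cap\mathcal E\mathcal E'$ is finite over $EE'$. The character $(a_0,-a_0')$ vanishes on that image. So it is zero, and $a=0$. $\square$

**Proposition 2.5.** *The set of curves is encoded in $G$, together with the subgroups $\ker\rho_C\subset H$ for each curve $C=(H,E)$.*

*Proof.* The $G$-module $\Lambda$ is defined in terms of $G$. Call two non-zero elements $a,b\in\Lambda$ *linked* if, for some open $H$, both lie in $\Lambda(H)$ and $H/R_{\{a,b\}}$ is not finitely generated. By Proposition 2.3, this means that they lie in a common $\Lambda_{\mathcal E}$.

By Lemma 2.4, linkage is an equivalence relation on the set of elements linked to themselves, and $\mathcal E\mapsto\Lambda_{\mathcal E}\setminus\{0\}$ is a $G$-equivariant bijection onto its classes. So a curve amounts to such a class together with an open subgroup $H$ stabilizing it. The group $\ker\rho_C$ consists of the elements of $H$ fixing the class pointwise. $\square$

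## 3. Concluding the proof of the Theorem

### A) *Recovering points*

For a curve $C=(H,E)$ put $I_C=(I\cap H)\setminus\ker\rho_C$. If $\sigma\in I_C$, then $\rho_C(\sigma)$ lies in $T_w$ for a unique valuation $w$ of $E^\ell$, and $w$ is non-trivial. Let $\pi_C(\sigma)\in C(k)$ be the point below $w$. If $v$ is any valuation of $\Omega$ with $\sigma\in T_v$, then $\pi_C(\sigma)$ is the centre of $v$ on $C$.

**Lemma 3.1.** *Let $C_i=(H_i,E_i)$, $1\le i\le n$, be curves. Let $Y$ be the closure of the image of $\mathrm{Spec}\,\Omega$ in $C_1\times\dots\times C_n$. Then*
$$Y(k)=\{(\pi_{C_1}(\sigma),\dots,\pi_{C_n}(\sigma)):\ \sigma\in I_{C_1}\cap\dots\cap I_{C_n}\}.$$

*Proof.* If $\sigma\in T_v$, then the tuple attached to $\sigma$ is the centre of $v$ on $Y$.

Conversely, let $y=(y_i)\in Y(k)$ and $H=\bigcap H_i$. Take a projective model of $K_H$ which maps onto $Y$, blow up the fibre over $y$, and normalize. The resulting model has a prime divisor $D$ lying over $y$. Let $\sigma$ generate an inertia group of $D$ in $H$. Then $\sigma\in I$ by Proposition 1.5 (1). A uniformizer $x_i\in E_i$ at $y_i$ has $\mathrm{ord}_D(x_i)>0$, so $[x_i](\sigma)\ne0$. Thus $\sigma\in I_{C_i}$ and $\pi_{C_i}(\sigma)=y_i$. $\square$

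**Fact 3.2.** The following are encoded in $G$.

a) *The set $C(k)$ and the map $\pi_C$.* This map is onto by Lemma 3.1. By Fact 1.3 b), $\pi_C(\sigma)=\pi_C(\sigma')$ if and only if $\rho_C(\sigma)$ commutes with a conjugate of $\rho_C(\sigma')$.

b) *The subsets $Y(k)\subset\prod C_i(k)$.* This is Lemma 3.1.

c) *The curves of genus zero.* By a), the set $\rho_C(I_C)$ contains a non-trivial inertia element over every point. So the characters of $G_E^\ell$ vanishing on it are exactly the unramified ones. The genus is zero if and only if all of these are zero.

There exist two curves $(G,k(t_1))$ and $(G,k(t_2))$ of genus zero with $t_1,t_2$ algebraically independent. To see this, let $x_1,\dots,x_d$ be regular parameters at a smooth closed point of a model of $K$, and put
$$t_1=x_1/x_2,\qquad t_2=t_1+x_2 .$$
On the exceptional divisor $\mathbb P^{d-1}$ of the blow-up of that point, both functions restrict to the same affine coordinate. The valuation of this divisor is therefore trivial on the relative algebraic closure of $k(t_j)$ in $K$, and embeds it into $k(\mathbb P^{d-1})$. A coordinate generates a relatively algebraically closed subfield there. So $k(t_j)$ is relatively algebraically closed in $K$.

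### B) *Recovering functions*

For a curve $C=(H,E)$, an element $x\in E^{\rm i}$ defines a function $C(k)\to k\cup\{\infty\}$, and is determined by it.

**Definition 3.3.** Let $C_1,C_2,C_3$ be curves, $Y$ as in Lemma 3.1, and $c\in C_3(k)$. The corresponding *slice* is
$$\{(y_1,y_2)\in C_1(k)\times C_2(k):\ (y_1,y_2,c)\in Y(k)\}.$$
A map $C_1(k)\to C_2(k)$ is *elementary* if its graph is a slice. A map between the point sets of two curves is *admissible* if it is constant or a composite of elementary maps.

By Fact 3.2, the admissible maps are encoded in $G$.

**Lemma 3.4.** *Let $C_0=(H_0,k(t))$ be a curve of genus zero, and identify $C_0(k)$ with $k\cup\{\infty\}$ by means of $t$. For every curve $C=(H,E)$, the admissible maps $C(k)\to C_0(k)$ other than the constant $\infty$ are exactly the functions defined by the elements of $E^{\rm i}$.*

*Proof.* Consider any map $C_1(k)\to C_2(k)$ whose graph $\Delta$ is Zariski closed. Some irreducible component of $\Delta$ dominates $C_1$. Being proper, it surjects onto $C_1$, and so equals $\Delta$. Thus $\Delta$ is an irreducible curve. It is bijective on points over $C_1$, so $k(\Delta)$ is purely inseparable over $E_1$. The map is therefore constant, or induced by a $k$-embedding $E_2^{\rm i}\to E_1^{\rm i}$. Slices are closed, and this description is stable under composition. So every admissible map has the asserted form.

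Conversely, let $x\in E^{\rm i}$ be non-constant, and choose a power $q$ of $p$ with $x^q\in E$. The graph of $x$ in $C\times C_0$ is the closed set where $x^q$ and $t^q$ take the same value. By the above, it is an irreducible curve.

Suppose first that $x$ and $t$ are algebraically independent. Choose a curve $C_3$ whose field contains $z=(x/t)^q$, and a point $c\in C_3(k)$ with $z(c)=1$. The variety $Y\subset C\times C_0\times C_3$ is a surface mapping onto $C_3$, so the slice at $c$ is an infinite closed set. By Lemma 3.1, each of its points is the centre of a valuation at which $z$ has residue $1$. At such a valuation $x$ and $t$ take the same value in $k\cup\{\infty\}$. So the slice lies in the graph of $x$, and equals it by irreducibility. Hence $x$ is elementary.

If $x$ is algebraic over $k(t)$, choose a curve $C'=(G,k(t_j))$ with $t_j$ independent of $t$. By the case just treated, $x:C(k)\to C'(k)$ and $t_j:C'(k)\to C_0(k)$ are elementary. Their composite is the function $x$. $\square$

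### C) *The recipe*

Choose a curve $C_0$ of genus zero and three distinct points $0,1,\infty\in C_0(k)$. To verify the recipe, we use the coordinate $t$ which takes these values at these points.

*The constants.* A non-constant element of $k(t)^{\rm i}$ is uniquely of the form $r(t^q)$, with $q\in p^{\mathbb Z}$ and $r$ a separable rational function. It defines a bijection if and only if $\deg r=1$. By Lemma 3.4, the admissible bijections of $C_0(k)$ thus form the group $\mathrm{PGL}_2(k)\rtimes p^{\mathbb Z}$. Since $k$ is a union of finite fields, the elements of finite order in this group are exactly those of $\mathrm{PGL}_2(k)$.

Let $a\ne0,\infty$. Multiplication by $a$ is the unique element of $\mathrm{PGL}_2(k)$ which fixes $0$ and $\infty$ and sends $1$ to $a$. Addition of $a$ is the unique element which has $\infty$ as its only fixed point and sends $0$ to $a$. This recovers the field structure of $k=C_0(k)\setminus\{\infty\}$.

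*The field.* Consider all pairs consisting of a curve $C$ and an admissible map $x:C(k)\to C_0(k)$ other than the constant $\infty$. Each pair gives a partially defined function on $I$,
$$\tilde x=x\circ\pi_C:\ I_C\to k\cup\{\infty\}.$$
By Lemma 3.4, each pair represents an element of $\Omega^{\rm i}=(K^{\rm i})^\ell$, and every element is represented.

Take three such pairs. Each of the relations
$$x_1=x_2,\qquad x_1+x_2=x_3,\qquad x_1x_2=x_3$$
holds in $\Omega^{\rm i}$ if and only if it holds for the values $\tilde x_i(\sigma)$, at all $\sigma$ where these three values are defined and finite. Indeed, after raising to a power of $p$, the relation is an identity of rational functions on the variety $Y$ of Lemma 3.1. By that lemma, we are testing it at all $k$-points of a dense open subset of $Y$. We have therefore recovered the field $\Omega^{\rm i}$, as a set of equivalence classes of pairs.

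*The Galois action.* An element $g\in G$ is $k$-linear, and carries the curve $(H,E)$ to $(gHg^{-1},gE)$. Hence
$$\widetilde{gx}(\sigma)=\tilde x(g^{-1}\sigma g).$$
This recovers the action of $G$ on $\Omega^{\rm i}$, and with it the fixed field $K^{\rm i}$.

*Invariance.* The construction uses only the profinite group $G$ and the choice of $(C_0,0,1,\infty)$. An isomorphism $\Phi:G_K^\ell\to G_L^\ell$ carries such a choice for $K$ to one for $L$. It therefore induces a field isomorphism
$$\psi:(K^{\rm i})^\ell\to(L^{\rm i})^\ell,\qquad \psi(gx)=\Phi(g)\,\psi(x).$$
Then $\phi=\psi^{-1}$ satisfies $\Phi(g)=\phi^{-1}g\,\phi$. Taking fixed fields gives $\phi(L^{\rm i})=K^{\rm i}$.

### D) *Uniqueness*

**Lemma 3.5.** *An automorphism $\phi$ of $\Omega^{\rm i}$ which commutes with $G$ is a power of Frobenius.*

*Proof.* The automorphism $\phi$ preserves each field $K_H^{\rm i}$. It acts on the $\ell$-power roots of unity by some exponent $\epsilon\in\mathbb Z_\ell^\times$. Let $0\neq x\in K_H^{\rm i}$, $y^{\ell^n}=x$ and $h\in H$. Then
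$$h(\phi y)/\phi y=\phi(hy/y)=(hy/y)^\epsilon,$$
so $[\phi x]=\epsilon[x]$. By Fact 1.2 c),
$$\mathrm{ord}_D(\phi x)=\epsilon\cdot\mathrm{ord}_D(x)$$
for every prime divisor $D$ of a normal projective model of $K_H$. Here $\mathrm{ord}_D$ maps $(K_H^{\rm i})^\times$ onto $\mathbb Z[1/p]$. Hence $\epsilon$ is a unit of $\mathbb Z[1/p]$, that is, $\epsilon=\pm p^m$.

After composing $\phi$ with $\mathrm{Frob}^{-m}$, we have $\epsilon=\pm1$. Then $\phi(x)/x^\epsilon$ has trivial divisor, and so is constant. For non-constant $x$, the equation $\phi(1+x)=1+\phi(x)$ now reads
$$c'(1+x)^\epsilon=1+c\,x^\epsilon\qquad\text{with }c,c'\in k^\times.$$
As $x$ is transcendental over $k$, this forces $\epsilon=1$ and $c=c'=1$. So $\phi$ fixes every non-constant element, and is the identity. $\square$

Lemma 3.5 shows that $\phi$ is determined by $\Phi$ up to Frobenius. It also shows that the fields obtained from different choices of $(C_0,0,1,\infty)$ are identified, $G$-equivariantly, in a unique way up to Frobenius.

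Finally, an isomorphism $L^{\rm i}\to K^{\rm i}$ extends to the maximal pro-$\ell$ extensions, uniquely up to $G$. This defines the canonical map of the Theorem, which is surjective by C). If two isomorphisms have the same image, we can choose extensions inducing the same $\Phi$. By Lemma 3.5 these differ by a power of Frobenius. So the map is injective, and the Theorem follows. $\square$
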